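\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}

\newcommand{\Aut}{\textnormal{Aut}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\isom}{\cong}

\begin{document}

\title{A finiteness theorem for connected-homogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for every finite relational language, the connected-homogeneous structures that are finite, or locally finite and one-ended, fall into finitely many families. Within a family, a structure is determined by finitely many integers and a normal subgroup of one finitely presented group. We also prove a structure theorem for connected-homogeneous structures of arbitrary cardinality with any number of ends.
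\end{abstract}

\section{Introduction}

A relational structure is {\em homogeneous} if all isomorphisms between its finite substructures are induced by automorphisms. The finite examples were first listed for graphs~\cite{Gard76} and digraphs~\cite{L82}. Lachlan's theory then explained these lists: in {\em every} finite relational language the finite homogeneous structures fall into finitely many families, parametrized by dimensions~\cite{CL,L84,L86}.

If only isomorphisms between {\em connected} finite substructures are required to extend, the structure is {\em connected-homogeneous}, or {\em C-homogeneous}. The C-homogeneous graphs were classified in~\cite{Enomoto,Gard78,GMac} and the C-homogeneous digraphs in~\cite{GM,H,H2,HH}; see~\cite{DFPZ} for a weaker condition on graphs. These results rest on case analyses for one particular language, and we know of no analogue of Lachlan's theorem, even for edge-colored digraphs. Dimensions alone cannot suffice, since every Cayley digraph whose edges are colored by the generators is C-homogeneous. Groups already appear in Hamann's classification~\cite{H} of the locally finite digraphs with at most one end. Besides families with integer parameters, it contains quotients of the digraph $T(2)$, the tree of directed triangles with two triangles at each vertex.

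This paper shows that dimensions and normal subgroups suffice in every finite relational language (Theorem~\ref{thm_main}). Apart from those of small diameter, the connected locally finite C-homogeneous structures with at most one end are quotients $U/D$ of certain {\em universal} structures $U$, of which $T(2)$ is one. Here $D$ is a normal subgroup of a group $\Lambda(U)$, and every normal subgroup without short elements gives a C-homogeneous quotient. Only finitely many groups $\Lambda(U)$ occur, and they are finitely presented. The universal structures and the structures of small diameter are determined by finite homogeneous structures in one fixed language, so Lachlan's theorem applies to them. We do not determine which of these homogeneous structures occur.

The first step needs no finiteness assumption on the structure (Theorem~\ref{thm_pieces}). Suppose that a connected C-homogeneous structure is vertex-transitive and that no ball of radius~$2$ leaves two unbounded components. If we identify the vertices that have the same ball of radius~$8$, then the degree and the vertex stabilizers of the quotient are bounded in terms of the language alone. An arbitrary C-homogeneous structure is a tree-like arrangement of pieces with such a quotient. In the locally finite case this is made precise by an invariant tree-decomposition (Theorem~\ref{thm_tree}). With more than one end we obtain these structure theorems, but no parametrization by families.

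The idea of completing a configuration by a path that avoids a ball is taken from~\cite{H}. Our pieces are related to the coarse blocks of~\cite{AG,BBCPP}. In Section~\ref{sec_universal} we adapt the conjugacy of complements in wreath products~\cite{Neumann}, and the continuation of local isomorphisms that de la Salle and Tessera~\cite{dST} use for graphs with discrete automorphism group.

\section{Preliminaries}

\subsection{Definitions}

Throughout, $L$ is a finite relational language and a {\em structure} is a non-empty $L$-structure. Its elements are {\em vertices}. Two distinct vertices are {\em adjacent} if they occur together in a tuple that satisfies one of the relations. All graph-theoretic terms refer to the resulting graph. If $L$ has a symbol of arity at least~$3$, we assume that adjacency is itself one of the relations. So isomorphisms between substructures preserve adjacency, as they do anyway in binary languages.

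We identify a vertex set with the substructure it induces, and an {\em embedding} is an isomorphism onto a substructure. Distances and diameters are measured in the whole structure. By $B_s(X)$ we denote the set of vertices at distance at most $s$ from~$X$. Two vertices $y,y'\notin Y$ are {\em equivalent over} $Y$ if the map that fixes $Y$ pointwise and sends $y$ to $y'$ is an embedding. Let $t(n)$ be the number of quantifier-free $L$-types of $n$-tuples.

We fix the number $q\leq t(1)$ of isomorphism types of single vertices in our structures. So $q=1$ in the vertex-transitive case. We put
$$\rho:=q+3,\qquad R:=50\rho,\qquad d^*(u,v):=\max\{d(u,v),2\rho\}.$$
A vertex set is {\em long} if it is connected and has diameter greater than~$2\rho$. No long set lies in a ball of radius~$\rho$. Every vertex $y$ of a long set $Y$ lies in a long subset of $B_{2\rho+1}(y)$, namely in its component of $Y\cap B_{2\rho+1}(y)$. A {\em frame} is a long set with at most $3\rho$ vertices; its diameter is less than $3\rho$.

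A connected structure $M$ is {\em inseparable} if $M-B_2(a)$ has at most one unbounded component for every vertex~$a$. Every connected locally finite structure with at most one end is inseparable. A set $P\sub M$ is {\em solid} if, for every vertex $a$ of~$M$, the set $P\sm B_\rho(a)$ lies in a single component of $M-B_2(a)$ or is empty.

\subsection{Group action}

We write $G=\Aut(M)$, acting on the left, and $G_X$ for the pointwise stabilizer of~$X$. The group $G$ carries the topology of pointwise convergence. If $M$ is connected and locally finite, then a closed subgroup with a finite orbit is compact.

If $M$ is connected and C-homogeneous, then $G$ has $q$ orbits, and every vertex has distance at most $q-1$ from each of them. If, in addition, $M$ has diameter greater than $2\rho$, then every vertex lies in a frame: join it to a suitable translate of a geodesic of length $2\rho+1$.

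The first lemma is a version of Hopf's argument for ends~\cite{Hopf}.

\begin{lem}\label{lem_Hopf}
Every inseparable C-homogeneous structure $M$ is solid.
\end{lem}

\begin{proof}
Let $O$ be the orbit of a vertex~$a$. For $b\in O$, call a component of $M-B_2(b)$ {\em deep} if it contains a vertex of $O\sm B_4(b)$. A component of $M-B_2(a)$ with a vertex outside $B_\rho(a)$ is deep, as that vertex has distance at most $q-1$ from~$O$. Suppose that there are two deep components at~$a$, and hence at every $b\in O$.

Let $C$ be one of those at~$a$ and let $b\in C\cap O$ with $d(a,b)\geq5$. The ball $B_2(a)$ lies in one component of $M-B_2(b)$. Choose another deep component $C'$ at~$b$ and a vertex $b'\in C'\cap O$ with $d(b,b')\geq5$. The set $C'\cup B_2(b)$ is connected and avoids $B_2(a)$, so $b'\in C$. Every path from $a$ to $b'$ meets $B_2(b)$, so $d(a,b')\geq d(a,b)-2+3$. By repeating this step we see that $C$ is unbounded. Thus there are two unbounded components, a contradiction.
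\end{proof}

\begin{lem}\label{lem_count}
Let $x$ be a vertex of a frame $A$ in a C-homogeneous structure. Then $G_A$ has at most $t(3\rho+s)$ orbits on $B_s(x)$, and $\{g\in G\mid d(x,gx)\leq s\}$ consists of at most $t(6\rho+s)$ double cosets $G_AgG_A$.
\end{lem}

\begin{proof}
Allowing repetitions, list $A$ as a $3\rho$-tuple $\bar a$. For $u\in B_s(x)$ list the vertices after $x$ on a geodesic from $x$ to~$u$ as an $s$-tuple $\bar w$ that ends in~$u$. The entries of $(\bar a,\bar w)$ form a connected set, so the type of this tuple determines the $G_A$-orbit of~$u$. Likewise, for $u=gx$ the type of $(\bar a,\bar w,g\bar a)$ determines the $G_A$-orbit of $g\bar a$, and hence $G_AgG_A$.
\end{proof}

We need two known theorems on group actions. The first is due to Macbeath~\cite{Macbeath}; see \cite[Theorem~I.8.10]{BH}.

\begin{thm}\label{thm_Macbeath}
Let a group $G$ act by homeomorphisms on a path-connected and simply connected space, and let $O$ be an open path-connected set whose translates cover the space. Then $G$ is presented by the generators $S=\{g\mid gO\cap O\neq\emptyset\}$ and those relations $s_1s_2=s_3$ with $s_i\in S$ that hold in~$G$.\qed
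\end{thm}

The second is \cite[Theorem~II.2.20]{DD}, expressed in terms of the structure tree. The finiteness of the number of orbits follows from \cite[Proposition~4.1]{TW}.

\begin{thm}\label{thm_DD}
Let $G$ act with finitely many orbits on a connected locally finite graph $\Gamma$ and let $n\geq1$. Then there are a $G$-tree $T$ with finitely many orbits of edges and an equivariant map $\nu\colon V\Gamma\to VT$ with the following properties. For an oriented edge $e$ of~$T$ let $V_e$ be the set of vertices that $\nu$ maps to the side of $T$ to which $e$ points. The sets $V_e$ are distinct and non-empty, the set $\delta e$ of edges leaving $V_e$ is finite, and every vertex set left by at most $n$ edges is a finite Boolean combination of sets~$V_e$.\qed
\end{thm}

\subsection{Homogeneous structures}

We recall the finiteness theorem of Lachlan and Cherlin. The definitions of shrinking and of dimensions, which our proofs do not use, can be found in~\cite{L86}.

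\begin{thm}[\cite{CL,L84}]\label{thm_Lachlan}
In every finite relational language, the finite homogeneous structures fall into finitely many families. The members of a family arise by shrinking one countable homogeneous structure, and they are determined within the family by finitely many integers, their dimensions.\qed
\end{thm}

Let $k\geq2$ bound the arities in~$L$. The {\em code} $H(M,o)$ of a structure $M$ at a vertex $o$ consists of all sequences $(x_0,\ldots,x_{3R})$ with $x_0=o$ whose consecutive entries are equal or adjacent. Its language $L^*$ has a $k$-ary symbol for every quantifier-free $L$-type of $k(3R+1)$-tuples. Such a symbol holds for $k$ sequences if their concatenation has that type. The language $L^*$ is finite and depends only on $L$ and~$q$.

\begin{lem}\label{lem_code}
The code $H(M,o)$ determines the rooted ball $B_{3R}(o)$ up to isomorphism. If $M$ is C-homogeneous, then $H(M,o)$ is homogeneous.
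\end{lem}

\begin{proof}
The vertices of the ball correspond to the classes of sequences with the same last entry, and all relations between them are recorded in the code. An isomorphism between two finite non-empty sets of sequences induces an isomorphism between the sets of their entries. These are connected, and $o$ is fixed. An extension to an automorphism of $M$ acts on the code as required.
\end{proof}

\section{The general case}\label{sec_general}

In this section $M$ is a connected C-homogeneous structure of arbitrary cardinality. Our first aim is to show that an automorphism which fixes a long set can hardly move a solid set around it.

\begin{lem}\label{lem_twist}
Let $C$ be a component of $M-B_2(a)$, and let $Y\ni a$ be a finite set each of whose components meets~$C$. If $y,y'$ are neighbors of $a$ that are equivalent over~$Y$, then some element of $G_Y$ maps $y$ to~$y'$.
\end{lem}

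\begin{proof}
Choose a finite connected set $Z\sub C$ that meets every component of~$Y$. No vertex of $C$ is equal or adjacent to $y$ or~$y'$. So $y$ and $y'$ are equivalent over the connected set $Y\cup Z$, and C-homogeneity applies.
\end{proof}

\begin{lem}\label{lem_rigid}
Let $\sigma\geq2$, and let $P$ be a connected set such that, for every $a\in P$, the set $P\sm B_\sigma(a)$ lies in one component of $M-B_2(a)$. Let $A\sub P$ be finite, connected and of diameter greater than $2\sigma$, and suppose that $G_A$ leaves $P$ invariant. Then $d_\sigma:=\max\{d,2\sigma\}$ satisfies
$$d_\sigma(gu,v)=d_\sigma(u,v)\qquad\text{for all } g\in G_A \text{ and } u,v\in P.$$
\end{lem}

\begin{proof}
We use induction on the length of a shortest path in $P$ from $A$ to~$u$, simultaneously for all $A$, $g$ and~$v$. The case $u\in A$ is trivial. Otherwise let $a\in A$ and $y$ be the first two vertices of such a path, and let $C$ be the component of $M-B_2(a)$ that contains $P\sm B_\sigma(a)$. As $A\not\sub B_\sigma(a)$, the set $A$ meets~$C$. Put
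$$Y:=A\cup(\{u,v\}\sm B_\sigma(a)).$$
The vertices $y$ and $gy$ are equivalent over~$A$, and hence over $Y$, since $Y\sm A\sub C$. By Lemma~\ref{lem_twist} some $h\in G_Y$ maps $y$ to~$gy$.

Either $h$ fixes one of $u$ and~$v$, or all of $u,hu,v$ lie in $B_\sigma(a)$. In both cases $d_\sigma(hu,v)=d_\sigma(u,v)$. Since $h^{-1}g$ fixes $A\cup\{y\}$ pointwise and $h^{-1}v\in P$, the induction hypothesis gives
$$d_\sigma(gu,v)=d_\sigma(h^{-1}gu,h^{-1}v)=d_\sigma(u,h^{-1}v)=d_\sigma(hu,v)=d_\sigma(u,v).\qedhere$$
\end{proof}

A set is solid if all its two-element subsets are, so every solid set lies in a maximal one. If two solid sets meet in a set of diameter greater than $2\rho$, then their union is solid, since no ball of radius $\rho$ contains their intersection. A {\em piece} of $M$ is a component of the union of all frames that lie in a given maximal solid set. Thus every solid frame lies in exactly one piece.

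For vertices $x,y$ of a piece $P$ we write $x\approx y$ if $d^*(x,v)=d^*(y,v)$ for all $v\in P$. The equivalence classes are the {\em fibers} of~$P$. Taking $v=x$ shows that they have diameter at most~$2\rho$. Let $P_\approx$ be the graph on the fibers in which two distinct fibers are adjacent if they contain adjacent vertices.

\begin{thm}\label{thm_pieces}
Let $M$ be a connected C-homogeneous structure and let $c=t(8\rho)$.
\begin{enumerate}[{\em (i)}]
\item Distinct pieces meet in sets of diameter at most $2\rho$, and $G$ has at most $c$ orbits on the pairs $(P,x)$ of a piece $P$ and a vertex $x\in P$.
\item If $W$ is a geodesic, then every subpath of $W$ of length greater than $2\rho$ lies in a piece or meets a ball of radius $2$ that separates the end vertices of~$W$.
\item For every piece $P$, the graph $P_\approx$ has degree at most~$c$. The group induced on $P_\approx$ by the setwise stabilizer of $P$ has at most $c$ orbits, and its vertex stabilizers have order at most~$c$.
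\item If $M$ is inseparable and has diameter greater than $2\rho$, then $M$ is its only piece, and $x\approx y$ if and only if $B_{2\rho}(x)=B_{2\rho}(y)$.
\end{enumerate}
\end{thm}

\begin{proof}
Two distinct pieces are disjoint or lie in distinct maximal solid sets. This gives the first part of~(i). Every vertex $x$ of a piece $P$ lies in a frame $A\sub P$, and $A$ determines~$P$. So the type of $x$ together with a listing of $A$ determines the orbit of $(P,x)$. This proves (i) and the bound on the orbits in~(iii).

Let $W'$ be a subpath as in~(ii). If it is solid, then it lies in a piece, because its subpaths of length $2\rho+1$ are frames. Otherwise there are a vertex $a$ and vertices $u,v\in W'\sm B_\rho(a)$ in distinct components of $M-B_2(a)$. Then $W'$ meets $B_2(a)$ between $u$ and~$v$. A vertex that lies on a geodesic between two vertices of $B_2(a)$ has distance at most $4\leq\rho$ from~$a$. So $W$ meets $B_2(a)$ only between $u$ and~$v$, and (ii) follows.

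For (iii) let $x\in A\sub P$ be as above. The group $G_A$ leaves $P$ invariant, so it fixes every fiber setwise by Lemma~\ref{lem_rigid}. Each fiber adjacent to that of $x$ meets $B_{2\rho+1}(x)$. By Lemma~\ref{lem_count} there are at most $t(5\rho+1)\leq c$ of them. An automorphism that leaves $P$ and the fiber of $x$ invariant moves $x$ by at most $2\rho$. Hence it lies in one of at most $c$ double cosets of~$G_A$, and the elements of each of these induce a single permutation of~$P_\approx$.

Finally, (iv) follows from Lemma~\ref{lem_Hopf}, since every vertex lies in a frame and since $B_{2\rho}(x)=B_{2\rho}(y)$ implies $B_s(x)=B_s(y)$ for all $s\geq2\rho$.
\end{proof}

If $G$ is primitive, then $\rho=4$ and the relation in (iv) is equality. So we obtain the following.

\begin{cor}
An inseparable C-homogeneous structure with a primitive automorphism group has diameter at most~$8$, or its degree and the orders of its vertex stabilizers are at most $t(32)$.\qed
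\end{cor}

\section{The fibered case}\label{sec_fibered}

From now on all structures are connected and locally finite. In this section we isolate a local consequence of inseparability which, unlike inseparability itself, passes to covers and quotients.

An automorphism is {\em local at} $a$ if it fixes $a$ and every vertex outside $B_\rho(a)$. A structure has the {\em local extension property} if the following holds.
\begin{quote}
Let $Y\ni a$ be a set none of whose components lies in $B_\rho(a)$, and let $y,y'$ be neighbors of $a$ that are equivalent over~$Y$. Then some automorphism that is local at $a$ fixes $Y$ pointwise and maps $y$ to~$y'$.
\end{quote}
Here we may replace $Y$ by $Y\cap B_{\rho+1}(a)$. Moreover, the automorphisms that are local at $a$ correspond to the automorphisms of $B_{\rho+1}(a)$ that fix $a$ and all vertices at distance $\rho+1$ from~$a$. So the property depends only on the rooted balls of radius $\rho+1$. A structure is {\em fibered} if it is C-homogeneous, has diameter greater than~$2\rho$ and has the local extension property.

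\begin{lem}\label{lem_isFibered}
Every inseparable C-homogeneous structure of diameter greater than $2\rho$ is fibered.
\end{lem}

\begin{proof}
Let $a,Y,y,y'$ be as above with $Y\sub B_{\rho+1}(a)$, and let $S$ be the set of vertices at distance $\rho+1$ from~$a$. Every component of $Y$ meets~$S$, and $S$ lies in one component of $M-B_2(a)$ by Lemma~\ref{lem_Hopf}. So Lemma~\ref{lem_twist} gives an element of $G_{Y\cup S}$ that maps $y$ to~$y'$. Restrict it to $B_{\rho+1}(a)$ and extend it by the identity.
\end{proof}

\begin{lem}\label{lem_criterion}
Let $M$ have diameter greater than $2\rho$ and the local extension property. Suppose that an isomorphism $f\colon A\to A'$ of connected sets extends to an automorphism whenever $A\sub B_\rho(a)$ and $A'\sub B_\rho(f(a))$ for some $a\in A$. Then $M$ is fibered.
\end{lem}

\begin{proof}
We extend an arbitrary isomorphism $f\colon A\to A'$ of finite connected sets by induction on~$|A|$. The case $|A|=1$ is covered by the assumption. Otherwise choose $y\in A$ such that $Y:=A\sm\{y\}$ is connected, and a neighbor $a\in Y$ of~$y$. By induction we may assume that $f$ fixes $Y$ pointwise. If $Y\sub B_\rho(a)$, then the assumption applies. If not, then the local extension property does.
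\end{proof}

For the rest of this section let $M$ be fibered. Let $N$ be the closed subgroup of $G$ generated by the local automorphisms. It is normal, and we put
$$\Lambda(M):=G/N.$$
An automorphism $n$ that is local at $a$ fixes one of two given vertices $u,v$, unless all of $u,nu,v$ lie in $B_\rho(a)$. So the equation
\begin{equation}\label{eq_N}
d^*(nu,v)=d^*(u,v)
\end{equation}
holds for local automorphisms, and hence for all $n\in N$. In particular, $N$ moves every vertex by at most $2\rho$, and $N$ is compact.

\begin{lem}\label{lem_extend}
Let $Y$ be a set whose components are long, and let $Z$ be a finite set such that every component of $Y\cup Z$ meets~$Y$. Then every embedding $f\colon Y\cup Z\to M$ that fixes $Y$ pointwise is the restriction of a product of automorphisms that are local at vertices of $B_1(Z)$. In particular, $G_A\leq N$ for every long set~$A$.
\end{lem}

\begin{proof}
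Order $Z\sm Y$ as $z_1,\ldots,z_m$ so that $z_i$ has a neighbor $a_i$ in $Y_i:=Y\cup\{z_1,\ldots,z_{i-1}\}$. The components of $Y_i$ are long. Suppose that a product $h$ as required agrees with $f$ on~$Y_i$. Then $z_i$ and $h^{-1}f(z_i)$ are equivalent over~$Y_i$. So some $\ell$ that is local at $a_i$ fixes $Y_i$ pointwise and maps $z_i$ to $h^{-1}f(z_i)$. Now $h\ell$ agrees with $f$ on $Y_i\cup\{z_i\}$. The last assertion follows as $N$ is closed.
\end{proof}

The next lemma is the main tool for the classification. It cuts off an element of $N$ outside a ball.

\begin{lem}\label{lem_cutoff}
Let $Y$ be a possibly empty set whose components are long, and let $n\in N$ fix $Y\cap B_{20\rho}(x)$ pointwise. Then some $n'\in N$ agrees with $n$ on $B_{5\rho}(x)$ and fixes all vertices of $Y$ and all vertices outside $B_{20\rho}(x)$.
\end{lem}

\begin{proof}
Let us first assume that $Y$ meets $Z:=B_{15\rho}(x)$. Let $f$ be $n$ on $Z$ and the identity on~$Y$. This map agrees with $n$ on $(Y\cup Z)\cap B_{20\rho}(x)$. The other vertices of $Y$ are neither equal nor adjacent to a vertex of $Z\cup nZ\sub B_{17\rho}(x)$. So $f$ is an embedding, and Lemma~\ref{lem_extend} gives~$n'$.

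Now assume that $Y$ avoids $B_{15\rho}(x)$. If this ball is all of~$M$, take $n'=n$. Otherwise choose a frame $A$ with a vertex at distance $13\rho$ from~$x$. List $B_{5\rho}(x)$ as a tuple~$\bar u$. Since $G_A\leq N$, all entries of the tuples in the orbit $G_A\bar u$ lie in $B_{7\rho}(x)$. No ball of radius $\rho$ meets both $A$ and $B_{7\rho}(x)$. So every local automorphism lies in $G_A$ or fixes all these tuples. Hence the finite set $G_A\bar u$ is invariant under~$N$, and $n\bar u=g\bar u$ for some $g\in G_A$. Apply Lemma~\ref{lem_extend} to the restriction of $g$ to $A\cup B_{13\rho}(x)$. The resulting $n'$ agrees with $n$ on $B_{5\rho}(x)$ and fixes every vertex outside $B_{14\rho+1}(x)$, so it fixes $Y$ pointwise.
\end{proof}

\begin{lem}\label{lem_patch}
Let $X$ be a finite set whose components are long, and let $f\colon X\to M$ be a map. If, for every vertex $x$, the map $f$ agrees on $X\cap B_{20\rho}(x)$ with an element of~$N$, then $f$ is the restriction of an element of~$N$.
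\end{lem}

\begin{proof}
Write $X=A_1\cup\ldots\cup A_m$ with long sets $A_i\sub B_{5\rho}(x_i)$. Suppose that $h\in N$ agrees with $f$ on $Y:=A_1\cup\ldots\cup A_{i-1}$. On $X\cap B_{20\rho}(x_i)$ the map $h^{-1}f$ agrees with some $n\in N$, which therefore fixes $Y\cap B_{20\rho}(x_i)$ pointwise. If $n'$ is given by Lemma~\ref{lem_cutoff}, then $hn'$ agrees with $f$ on $Y\cup A_i$.
\end{proof}

\section{The universal structures}\label{sec_universal}

In this section we classify the fibered structures. Let $K(M)$ be the $2$-complex obtained from the graph of $M$ by attaching a disc to every cycle of length at most~$R$. A structure $U$ is {\em universal} if it is fibered and $K(U)$ is simply connected.

Let $\Delta\leq\Aut(M)$ be a group whose non-trivial elements move every vertex by more than~$R$. The {\em quotient} $M/\Delta$ consists of the orbits of~$\Delta$, with the images of the relations of~$M$. The projection maps every ball of radius $20\rho$ isomorphically onto a ball of the same radius, and closed walks of length at most $R$ lift to closed walks. In particular, $M$ has the local extension property, or diameter greater than $2\rho$, if and only if $M/\Delta$ has.

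Conversely, let $\widetilde M$ be the $1$-skeleton of the universal cover of $K(M)$. Let a tuple of $\widetilde M$ satisfy a relation if its entries are pairwise equal or adjacent and its image satisfies that relation. Then $K(\widetilde M)$ is simply connected, the deck group $\Delta$ is a group as above, and $M\isom\widetilde M/\Delta$. Every automorphism of $M$ lifts to $\widetilde M$, and the lifts normalize~$\Delta$.

Let $M$ be fibered. The {\em displacement} of $gN\in\Lambda(M)$ is $\min_x d^*(x,gx)$, which is well defined by~\eqref{eq_N}. A subgroup $D$ of $\Lambda(M)$ is {\em admissible} if it is normal and all its non-trivial elements have displacement greater than~$R$. A {\em lift} of $D$ is a subgroup of $G$ that is mapped isomorphically onto~$D$.

\begin{lem}\label{lem_lift}
Every admissible subgroup $D$ of $\Lambda(M)$ has a lift, and any two lifts are conjugate under~$N$.
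\end{lem}

\begin{proof}
Let $E\leq G$ be the preimage of~$D$. Enumerate the vertices as $x_1,x_2,\ldots$, choose frames $A_i\ni x_i$, and put $F_i:=NA_i\sub B_{5\rho}(x_i)$. For $\lambda=gN\in D$ the set $\lambda F_i:=gF_i$ is well defined and $N$-invariant. The set $X_i:=EF_1\cup\ldots\cup EF_i$ is a union of frames, so its components are long. Let $N_i$ be its pointwise stabilizer in~$N$, with $N_0=N$. These groups are compact and normal in~$E$, and their intersection is trivial.

\begin{clm}\label{clm_product}
The sets $\lambda F_i$ with $\lambda\in D$ are disjoint. For every family $(n_\lambda)_{\lambda\in D}$ in $N_{i-1}$ some element of $N_{i-1}$ agrees with $n_\lambda$ on $\lambda F_i$ for all~$\lambda$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm_product}]
Choose $g_\lambda\in\lambda$. Then $\lambda F_i\sub B_{5\rho}(g_\lambda x_i)$, and the balls $B_{20\rho}(g_\lambda x_i)$ are disjoint since $D$ is admissible. By Lemma~\ref{lem_cutoff} with $Y=X_{i-1}$ we may assume that $n_\lambda$ fixes every vertex outside $B_{20\rho}(g_\lambda x_i)$. The product of all $n_\lambda$ then converges in $N_{i-1}$ and is as required.
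\end{proof}

Call $E'\leq E$ an {\em $i$-complement} if $E'N=E$ and $E'\cap N=N_i$. So $E$ is a $0$-complement.

\begin{clm}\label{clm_step}
Every $(i-1)$-complement $E'$ contains an $i$-complement, and any two of these are conjugate under $N_{i-1}$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm_step}]
Choose $e_\lambda\in E'\cap\lambda$ for all $\lambda\in D$. Let $\pi_\lambda$ be the permutation of $EF_i$ that acts on each $\mu F_i$ as $e_{\lambda\mu}e_\mu^{-1}$. Then $\lambda\mapsto\pi_\lambda$ is a homomorphism. On $\mu F_i$ the permutation $e_\lambda^{-1}\pi_\lambda$ agrees with an element of $E'\cap N=N_{i-1}$. By Claim~\ref{clm_product}, $\pi_\lambda$ is therefore induced by an element of $E'\cap\lambda$. The elements of $E'$ that induce some $\pi_\lambda$ form an $i$-complement.

Every $i$-complement in $E'$ arises in this way, if we choose the $e_\lambda$ inside it. Given a second choice $e'_\lambda$, Claim~\ref{clm_product} yields an element of $N_{i-1}$ that acts on each $\mu F_i$ as $e'_\mu e_\mu^{-1}$. It conjugates each $\pi_\lambda$ to the corresponding $\pi'_\lambda$, and hence the first complement to the second.
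\end{proof}

So there is a chain $E=E_0\geq E_1\geq\ldots$ in which $E_i$ is an $i$-complement. For each $\lambda\in D$ the sets $E_i\cap\lambda$ are nested cosets of the compact groups~$N_i$, and thus have exactly one common element. Hence $\Delta:=\bigcap_i E_i$ is a lift.

Let $\Delta'$ be another lift. If a conjugate of $\Delta'$ under $N$ lies in $E_{i-1}$, then its product with $N_i$ is an $i$-complement in $E_{i-1}$. By Claim~\ref{clm_step} and induction, the nested closed sets $\{n\in N\mid n\Delta'n^{-1}\leq E_i\}$ are non-empty. A common element conjugates $\Delta'$ to~$\Delta$.
\end{proof}

Thus, for an admissible subgroup $D$, we may write $M/D$ for the quotient of $M$ by any lift of~$D$.

\begin{lem}\label{lem_quotient}
If $M$ is fibered and $D\leq\Lambda(M)$ is admissible, then $M/D$ is fibered.
\end{lem}

\begin{proof}
Let $\Delta$ be a lift of $D$ and let $J$ be its normalizer in~$G$. As $D$ is normal, all conjugates of $\Delta$ are lifts of~$D$. So $G=JN$ by Lemma~\ref{lem_lift}.

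Let $g=jn$ with $j\in J$ and $n\in N$, and let $a$ be a vertex. By Lemma~\ref{lem_cutoff} some $n'\in N$ agrees with $n$ on $B_\rho(a)$ and fixes all vertices outside $B_{20\rho}(a)$. The conjugates $\delta n'\delta^{-1}$ with $\delta\in\Delta$ have disjoint supports, and their product $n''$ centralizes~$\Delta$. So $jn''\in J$ agrees with $g$ on $B_\rho(a)$.

Now an isomorphism in $M/\Delta$ as in Lemma~\ref{lem_criterion} lifts to one in~$M$. This extends to an element of~$G$, hence to one of~$J$, and $J$ acts on $M/\Delta$. So Lemma~\ref{lem_criterion} applies.
\end{proof}

\begin{lem}\label{lem_cover}
Every fibered structure $M$ is isomorphic to $U/D$ for a universal structure $U$ and an admissible subgroup $D$ of $\Lambda(U)$. The pair $(U,D)$ is unique up to isomorphism.
\end{lem}

\begin{proof}
Let $U=\widetilde M$, with deck group~$\Delta$. Let $f$ be an isomorphism between connected subsets of $U$ that lie in $B_{3\rho}(a)$ and $B_{3\rho}(f(a))$. It projects to an isomorphism in $M$, which extends to an automorphism. The lift of this automorphism that maps $a$ to $f(a)$ extends~$f$. So $U$ is universal by Lemma~\ref{lem_criterion}.

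Let $G$ and $N$ be the groups associated with~$U$. We have just seen that every $g\in G$ agrees on a frame with an automorphism that normalizes~$\Delta$. By Lemma~\ref{lem_extend} the two lie in the same coset of~$N$. So $D:=\Delta N/N$ is normal in $\Lambda(U)$. The non-trivial elements of $\Delta$ move every vertex by more than~$R$. Hence $D$ is admissible, $\Delta$ is a lift of $D$, and $M\isom U/D$.

For every pair $(U,D)$ as in the lemma, $U$ is the $1$-skeleton of the universal cover of $K(U/D)$, and the deck group is a lift of~$D$. So an isomorphism $U/D\to U'/D'$ lifts to an isomorphism $U\to U'$ that carries $D$ to~$D'$.
\end{proof}

It remains to describe the universal structures. The next lemma has no analogue for arbitrary vertex-transitive graphs, even if their automorphism groups have compact open normal subgroups; see~\cite{dST}.

\begin{lem}\label{lem_ball}
Two universal structures $U_1,U_2$ are isomorphic if they have isomorphic rooted balls $B_{3R}(o_1)$ and $B_{3R}(o_2)$.
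\end{lem}

\begin{proof}
Let $G$ and $N$ be the groups associated with~$U_2$ and put $m:=140\rho$. Every vertex of $U_1$ has a translate in $B_q(o_1)$. So every ball of radius $s\leq m$ in $U_1$ has an embedding onto a ball of radius $s$ in~$U_2$ that maps center to center. By the C-homogeneity of $U_2$, all its embeddings are of this kind.

Call a connected set $A\sub U_1$ {\em small} if it contains a ball of radius $3\rho$ and lies in a ball of radius~$m$. Let $\Phi(A)$ be the set of $N$-orbits of embeddings $A\to U_2$. The group $G$ is transitive on these embeddings. Their images contain frames, so their stabilizers lie in~$N$. Hence $\Lambda(U_2)$ acts regularly on $\Phi(A)$. It follows that the restriction $\Phi(A')\to\Phi(A)$ is bijective for small sets $A\sub A'$.

Every edge $xy$ of $U_1$ thus defines a bijection $\Phi(B_{3\rho}(x))\to\Phi(B_{3\rho}(y))$ by way of the union of the two balls. For a walk in $B_s(z)$ with $s+3\rho\leq m$, the composition of these bijections is the one obtained by way of $\Phi(B_{s+3\rho}(z))$. So it is the identity for cycles of length at most~$R$. As $K(U_1)$ is simply connected, we can choose elements $\varphi_x\in\Phi(B_{3\rho}(x))$, one for each vertex $x$, that correspond to each other along all edges.

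For $3\rho\leq s\leq m$, a {\em chart} of $B_s(z)$ is an embedding into $U_2$ whose restriction to $B_{3\rho}(z)$ lies in~$\varphi_z$. The charts of $B_s(z)$ form one $N$-orbit. If $3\rho\leq s'\leq s-d(z,x)$, then they restrict to charts of $B_{s'}(x)$, as one sees by following a geodesic from $z$ to~$x$.

\begin{clm}\label{clm_map}
There is a map $f\colon U_1\to U_2$ whose restriction to every ball of radius $25\rho$ is a chart.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm_map}]
Let $A_1,A_2,\ldots$ be frames that cover~$U_1$. We define $f$ on $X_i:=A_1\cup\ldots\cup A_i$ by induction so that, for every~$x$, it agrees on $X_i\cap B_{25\rho}(x)$ with a chart of $B_{25\rho}(x)$. Suppose that this is done for some $i\geq0$. Let $z\in A_{i+1}$, let $\varphi$ be a chart of $B_m(z)$, and let $X\sub B_{56\rho}(z)$ be the union of those $A_j$ with $j\leq i$ that meet $B_{53\rho}(z)$.

The injective map $\varphi$ sends the balls of radius $2\rho$ around vertices of $X$ onto balls of the same radius. So the components of $\varphi(X)$ are long. A ball of radius $20\rho$ that meets $\varphi(X)$ has the form $\varphi(B_{20\rho}(x))$ with $x\in B_{76\rho}(z)$. Since $\varphi$ restricts to a chart of $B_{25\rho}(x)$, the map $f\varphi^{-1}$ agrees on the part of $\varphi(X)$ in this ball with an element of~$N$. By Lemma~\ref{lem_patch} there is $n\in N$ with $f=n\varphi$ on~$X$.

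We extend $f$ to $A_{i+1}$ by the chart $n\varphi$. This is consistent, because $A_{i+1}\cap X_i\sub X$. A ball of radius $25\rho$ that meets $A_{i+1}$ lies in $B_{53\rho}(z)$, so $f$ agrees with $n\varphi$ on its intersection with~$X_{i+1}$. For the other balls nothing has changed. As every ball lies in some $X_i$, the claim follows.
\end{proof}

The map $f$ sends every ball of radius $R/2$ isomorphically onto a ball of the same radius. So it is a covering of graphs along which all cycles of length at most $R$ lift to cycles. Since $K(U_2)$ is simply connected, $f$ is bijective, and thus an isomorphism.
\end{proof}

\begin{lem}\label{lem_groups}
If $U$ is universal, then $\Lambda(U)$ has a presentation with at most $t(6\rho+R)$ generators in which all relations have the form $s_1s_2=s_3$.
\end{lem}

\begin{proof}
Fix a vertex $o$. Let $O$ be the union of the open cells of $K(U)$ whose closures contain a vertex of $B_{2\rho}(o)$. This set is open and path-connected, and its translates cover $K(U)$. The generating set $S$ from Theorem~\ref{thm_Macbeath} contains~$N$, and its elements move $o$ by at most $4\rho+R/2\leq R$. By Lemmas~\ref{lem_count} and~\ref{lem_extend} the set $S$ meets at most $t(6\rho+R)$ cosets of~$N$. Adding the relations $n=1$ for $n\in N$ gives a presentation of $\Lambda(U)$. In it, any two generators $s$ and $sn$ from the same coset are identified by the relation that expresses the second as the product of $s$ and~$n$.
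\end{proof}

Two families from~\cite{H} illustrate these notions. Let $U$ be the lexicographic product of the directed double ray with the empty digraph $\bar K_n$. It is universal, $N$ is the product of the symmetric groups of the layers, and $\Lambda(U)\isom\mathbb Z$. The proper admissible quotients are the digraphs $C_m[\bar K_n]$ with $m>R$. The digraph $T(2)$ is universal as well, with $N=1$ and $\Lambda(T(2))\isom\mathbb Z/2*\mathbb Z/3$.

\section{The case of more than one end}

For locally finite structures, the tree-like arrangement from Section~\ref{sec_general} has an exact counterpart. We do not claim that its parameters are bounded in terms of~$L$.

\begin{thm}\label{thm_tree}
Every connected locally finite C-homogeneous structure $M$ has an $\Aut(M)$-invariant tree-decomposition with finite adhesion sets and finitely many orbits of edges such that the stabilizer of every node has a compact open normal subgroup.
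\end{thm}

\begin{proof}
We may assume that $M$ is infinite. Let $n$ bound the number of edges that meet a ball of radius~$2$, and let $T$ and $\nu$ be given by Theorem~\ref{thm_DD}. We assign each vertex $x$ to the nodes on the paths in $T$ from $\nu(x)$ to the nodes $\nu(y)$ with $y\in B_1(x)$. This defines an invariant tree-decomposition $(W_v)_{v\in VT}$. Its adhesion set at an edge $e$ is the finite set of end vertices of the edges in $\delta e$. Let $Z_e$ be the union of all geodesics between vertices of this set. The sets $Z_e$ are finite, connected and of bounded diameter, and $G_{Z_e}$ fixes the oriented edge~$e$. Every edge of $M$ lies in only finitely many $\delta e$, so every vertex lies in only finitely many~$Z_e$.

Fix a node $v$, and orient the edges of $T$ away from~$v$. Let $P$ be the union of $\nu^{-1}(v)$ and the sets $Z_e$ for the edges $e$ at~$v$. It contains $W_v$, and the stabilizer $G_v$ has finitely many orbits on it. The set $P$ is connected: in a path between two vertices of $W_v$, every maximal subpath inside some $V_e$ with $e$ at $v$ can be replaced by a path in~$Z_e$. If $P$ is finite, then $G_v$ itself is compact and open. So let $P$ be infinite.

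Let $e\neq e'$ be edges at~$v$. If $Z_{e'}$ meets $V_e$, then it contains an edge of~$\delta e$, since it also meets $V_{e'}$. So $V_e\cap P$ is finite, and the same follows for all edges $e$ that point away from~$v$. Hence every finite Boolean combination of the sets $V_e$ meets $P$ in a finite or cofinite set. This applies to the finitely many components of $M-B_2(a)$, for any vertex~$a$. So one of them contains all but finitely many vertices of~$P$. As $G_v$ has finitely many orbits on~$P$, there is $\sigma\geq2$ such that $P\sm B_\sigma(a)$ lies in one component of $M-B_2(a)$ for all $a\in P$.

Choose a finite connected set $A\sub P$ of diameter greater than $2\sigma$ that contains $Z_e$ for an edge $e$ at~$v$. Then $G_A\leq G_v$. By Lemma~\ref{lem_rigid} the normal subgroup
$$\{g\in G_v\mid d_\sigma(gu,w)=d_\sigma(u,w)\text{ for all }u,w\in P\}$$
of $G_v$ contains $G_A$, so it is open. It moves each vertex of $P$ by at most $2\sigma$, so it is compact.
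\end{proof}

By Bass--Serre theory, $\Aut(M)$ is thus the fundamental group of a finite graph of groups whose edge groups are compact and whose vertex groups are discrete modulo a compact normal subgroup.

\section{The main theorem}

We now combine the results of Sections~\ref{sec_fibered} and~\ref{sec_universal}. Recall that $\rho=q+3$, so the threshold $2\rho$ below is $8$ for vertex-transitive structures.

\begin{thm}\label{thm_main}
Let $L$ be a finite relational language, and let $M$ be a connected locally finite $L$-structure with $q$ types of vertices and at most one end.
\begin{enumerate}[{\em (i)}]
\item If $M$ has diameter at most $2\rho$ and is C-homogeneous, then its code at any vertex is a finite homogeneous $L^*$-structure that determines~$M$.
\item If $M$ has diameter greater than $2\rho$, then it is C-homogeneous if and only if $M\isom U/D$ for a universal structure $U$ and an admissible subgroup $D$ of $\Lambda(U)$. The pair $(U,D)$ is determined by~$M$.
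\item The code of a universal structure $U$ at any vertex is a finite homogeneous $L^*$-structure that determines~$U$. The group $\Lambda(U)$ is isomorphic to a member of a finite list of finitely presented groups that depends only on~$L$.
\end{enumerate}
Consequently, the connected locally finite C-homogeneous $L$-structures with at most one end fall into finitely many families. Within a family, a structure is determined up to isomorphism by finitely many integers and a normal subgroup of one finitely presented group.
\end{thm}

\begin{proof}
Assertion (i) is Lemma~\ref{lem_code}, since $2\rho\leq3R$. Let $M$ have diameter greater than~$2\rho$. If it is C-homogeneous, then it is fibered by Lemma~\ref{lem_isFibered}, and Lemma~\ref{lem_cover} gives the unique pair $(U,D)$. Conversely, every $U/D$ is C-homogeneous by Lemmas~\ref{lem_lift} and~\ref{lem_quotient}. This proves~(ii). Assertion (iii) follows from Lemmas~\ref{lem_code}, \ref{lem_ball} and~\ref{lem_groups}, as $q\leq t(1)$.

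For each universal structure $U$ fix a code and an isomorphism of $\Lambda(U)$ onto a group from the list. For each structure in (i) fix a code and take the trivial group. We sort the structures $M$ by the number $q$, by the case (i) or~(ii), by the family of the code in Theorem~\ref{thm_Lachlan}, and by the group. This gives finitely many families. Within one of them, the dimensions determine the code, and thus $M$ in case (i) and $U$ in case~(ii). In the second case the normal subgroup $D$ then determines~$M$.
\end{proof}

\end{document}
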